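# Tempered local systems on classifying stacks of compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konovalov and Prikhodko identified tempered local systems on the classifying stack of a torus with quasi-coherent sheaves on a power of the oriented group $A$. We determine how far this extends. First, we characterize the orbispaces on which their global sections functor is an equivalence. Second, for a compact Lie group $G$ we identify $\mathrm{LS}^{\mathrm{temp}}(BG,A)$ with quasi-coherent sheaves on a smooth spectral stack whenever an explicit integer is invertible on the base. For $K$-theory and for elliptic curves over a regular base, this condition is also necessary. For an elliptic curve and a simply connected simple group the condition is empty, and the stack is Looijenga's weighted projective stack. For an elliptic curve and any $G$, we describe the category by genuine $G$-spectra and prove that $BG$ is ambidextrous up to the adjoint representation.

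## 1. Introduction

Let $G$ be a compact Lie group. Its representation ring is a ring of functions on the space of conjugacy classes, and equivariant $K$-theory takes values in sheaves on that space. In good cases nothing is lost. If $G$ is connected and $\pi_1G$ is torsion-free, then $KU_G$-modules in genuine $G$-spectra are the same as modules over the fixed points of $KU_G$ [MNN17, Theorem 8.3]. In elliptic cohomology the conjugacy classes are replaced by $(E\otimes\Lambda)/W$, where $\Lambda$ is the cocharacter lattice and $W$ the Weyl group, and one would like a similar statement.

Konovalov and Prikhodko [KP26] supply a setting for this problem. To an oriented abelian group stack $A$ over a locally complex periodic base $S$ and a global space $X$ they attach the category
$$\mathcal T(X):=\mathrm{LS}^{\mathrm{temp}}(X,A)$$
and a functor $\Gamma_A(X,-)\colon\mathcal T(X)\to\mathrm{QCoh}(A(X))$. They prove that this functor is an equivalence when $X=BT$ for a torus $T$ (their Theorem C). They also prove that on an orbispace $\mathcal T(X)$ is a smashing localization of the category of genuine local systems (their Theorem D). We answer three questions that these results leave open.

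1. For which orbispaces is $\Gamma_A(X,-)$ an equivalence?
2. For which $G$ is $\mathcal T(BG)$ the category of sheaves on some smooth stack, and what is the stack?
3. What holds for all $G$ in the elliptic case?

Throughout, $S$ is non-empty and multiplication by each $n\geq1$ is flat on $A$. This gives the flatness of torsion subgroups required in [KP26, §3.2], and it holds in all the examples there.

Call a compact abelian Lie group $K$ **admissible** if its Pontryagin dual $\widehat K$ embeds in $A(k)$ for some geometric point $\operatorname{Spec}k$ of $S$. If $A$ has connected fibres, give the value $0$, $1$ or $2$ to an additive, multiplicative or elliptic fibre. We say that $A$ has **rank** $d$ if $d$ is the largest value on a fibre of characteristic zero. The answers involve the following table.

| $d$ | example | condition $(\ast_d)$ | integer $N_d(G)$ |
|---|---|---|---|
| 0 | $\mathbb G_a$ over $\mathbb Q[\beta^{\pm1}]$ | $G$ connected | $1$ |
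| 1 | $\mathbb G_m$ over $KU$ | $G$ connected, $\pi_1G$ torsion-free | $\lvert\pi_0G\rvert$ |
| 2 | an elliptic curve | $G$ connected, $[G,G]$ a product of groups $SU(n)$ and $Sp(n)$ | $\lvert\pi_0G\rvert\cdot\lvert(\pi_1G)_{\mathrm{tors}}\rvert$ |

### 1.1. Main constructions and results

The first theorem gives the exact range of the equivalence of [KP26, Theorem C].

**Theorem A** (Theorem 3.2.1, Corollary 3.2.2). *Let $X$ be an orbispace. Then $\Gamma_A(X,-)$ is an equivalence if and only if the following holds: for every faithful $BH\to X$ with $H$ abelian and every admissible $K\subseteq H$, the groups $\pi_0K$ and $\pi_0H$ have the same image in $\pi_1X(BK)$.*

*For $X=BG$ this holds if and only if every admissible subgroup of $G$ has connected centralizer. If $A$ has rank $d$, it holds if and only if $G$ satisfies $(\ast_d)$.*

So in the elliptic case the equivalence fails for $G_2$, $Spin(7)$ and $E_8$, although it holds for them in $K$-theory. It can be restored by replacing $A(BG)$ with a stack that has finite stabilizers.

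**Theorem B** (Theorems 4.2.3 and 4.3.1). *Let $A$ have rank $d$ and let $G$ be a compact Lie group.*

1. *If $N_d(G)$ is invertible on $S$, there are a smooth stack $\mathfrak M_G$ over $S$ and a symmetric monoidal equivalence*
$$\mathcal T(BG)\simeq\mathrm{QCoh}(\mathfrak M_G).$$
2. *Suppose that $S$ is regular and even, and that each $A[n]$ is finite of degree $n^d$ over $S$. If $N_d(G)$ is not invertible on $S$, there is no such equivalence for any smooth stack over $S$.*

Thus for $KU$ a description by a smooth stack exists exactly for the connected groups. For the universal oriented elliptic curve it exists exactly for the connected groups with torsion-free $\pi_1$. Over $\mathbb Q$ it exists for all compact Lie groups.

**Theorem C** (Theorem 5.1.2). *Let $A=E$ be an oriented elliptic curve over an affine or Deligne–Mumford base, and let $G$ be simply connected and simple of rank $r$. Let $g_0=1$, and let $g_1,\dots,g_r$ be the coefficients of the coroot of the highest root. Then the classical stack underlying $\mathfrak M_G$ is a bundle of weighted projective stacks $\mathcal P(g_0,\dots,g_r)$.*

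No prime is inverted here. As consequences, $\mathrm{TMF}^G\simeq\mathrm{TMF}$ for every simply connected $G$. Also, Morava $E$-theory of height two satisfies $E_2^*(BG)=E_2^*(BT)^W$, and $K(2)^*(BG)$ is even at every prime (§5.2).

**Theorem D** (Theorems 5.3.1 and 5.3.2). *Let $A=E$ be an oriented elliptic curve over $\operatorname{Spec}R$. Let $G$ be any compact Lie group, with adjoint representation $\mathfrak g$ and projection $p\colon BG\to *$. Then $\mathcal T(BG)\simeq\mathrm{Mod}_{R_G}(\mathrm{Sp}^G)$ for a commutative algebra $R_G$, and $p^*$ has a left adjoint*
$$p_\#\simeq p_*(\mathbf 1^{-\mathfrak g}\otimes-).$$

### 1.2. Relation to other work

Tempered local systems are due to Lurie [Lur19] for finite groups and to [KP26] in general. Gepner, Linskens and Pol [GLP24] compare genuine modules with geometric categories for abelian groups. For $KU$, the sufficiency of $(\ast_1)$ in Theorem A is essentially the theorem of Mathew, Naumann and Noel quoted above. Our use of unipotence and of descent along flag varieties follows their ideas. The subgroups in §4.1 generalize Segal's Cartan subgroups [Seg68]. Greenlees [Gre16] reduces rational $G$-spectra with toral support to the maximal torus.

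The closest non-abelian work is a forthcoming paper of Gepner and Meier, continuing [GM23]. As reported in [Tom26, §2], they show that the elliptic cohomology of $BG$, formed in locally ringed spaces, is a spectral scheme when $\pi_1G$ is torsion-free. As reported in [LTY25, Fact 2.10], they show that $\mathrm{TMF}^G$ is dualizable, with dual twisted by $-\mathfrak g$. Corollary 5.2.2 and the consequences of Theorem D for fixed points overlap with that work, and we claim no priority for them. Theorems A–C concern the whole category. By Theorem A, when $(\ast_2)$ fails the category is not obtained by pulling back sheaves along any map from $A(BG)$ to a scheme.

Theorem C uses Looijenga's theorem [Loo76] in the form over a regular base proved by Davis [Dav19]. The congruences in its proof are those of Goresky, Kottwitz and MacPherson [GKM98]; Ganter [Gan14] used them in complex elliptic cohomology. Evenness of $K(n)^*(BG)$ has been studied group by group, for instance by Kono and Yagita [KY93].

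### 1.3. Future directions

Theorem B(2) excludes smooth stacks only. We do not know whether a singular stack can serve when $N_d(G)$ is not invertible. We also leave open the analogue of Theorem A for global spaces that are not orbispaces.

### 1.4. Outline of the paper

Section 2 recalls what we use from [KP26] and studies admissible groups. Sections 3 and 4 prove Theorems A and B. Section 5 proves Theorems C and D. The group theory is collected in Appendix A.

## 2. Tempered local systems

This section fixes notation and shows that a tempered local system is detected on admissible groups.

### 2.1. Recollections

Subgroups are closed. A subgroup is **toral** if it lies in a torus. For abelian $H$ put $A_H=A[\widehat H]$. An object $L\in\mathcal T(X)$ has a value $L^x=L^H\in\mathrm{QCoh}(A_H)$ at each point $x\colon BH\to X$ with $H$ abelian. We use the following facts. The numbers refer to [KP26].

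**(T1)** The functor $\mathcal T$ sends colimits of global spaces to limits in $\mathrm{CAlg}(\mathrm{Pr}^L)$. The functors $L\mapsto L^x$ preserve colimits and are jointly conservative. On an orbispace every point factors through a faithful one, and the faithful points suffice (3.3.8, 3.4.3, 5.5.5, 5.5.8, 5.6.11).

**(T2)** Let $K\subseteq H$ be abelian, with closed embedding $i\colon A_K\to A_H$. For $L\in\mathcal T(BH)$, the sheaf $(i_*L^K)^{hH/K}$ is the completion of $L^H$ along $A_K$. The sheaf $(i_*L^K)^{tH/K}$ is local, that is, pushed forward from the complement of $A_K$ (5.5.1, 5.4.8). Homotopy orbits for a torus are conservative on $\mathrm{QCoh}(A_H)$ (5.2.10).

**(T3)** The functor $\Gamma_A(X,-)$ has a fully faithful symmetric monoidal left adjoint $\mathbf 1\otimes-$, which is the limit of the corresponding functors for the abelian points of $X$. For abelian $H$ we have $\Gamma_A(BH,L)=L^H$, and this functor is an equivalence if $H$ is a torus (§3.6, 5.5.9, 5.7.1). We call the objects in the image of $\mathbf 1\otimes-$ **Cartesian**.

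**(T4)** For faithful $f$, the functor $f^*$ has a left adjoint $f_\#$ satisfying base change and the projection formula (5.6.12). If $M$ is a finite $G$-complex and $f\colon M/\!/G\to BG$ is the projection, then $f_*$ preserves colimits (3.4.15, 5.6.10). We write $[M]=f_\#\mathbf 1$ and $D(M)=f_*\mathbf 1$.

**(T5)** Thom local systems are invertible (6.1.8). Hence $M\mapsto[M]$ extends to a symmetric monoidal colimit-preserving functor $\lambda_G\colon\mathrm{Sp}^G\to\mathcal T(BG)$, compatible with restriction and induction. For a non-trivial character $\chi$ of a torus, $\mathbf 1^\chi=\chi^*\mathcal O_A(e)$, where $e$ is the zero section (6.1.7).

**(T6)** The category $\mathcal T(X)$ is the symmetric monoidal localization of $\mathrm{LS}^{\mathrm{glo}}_{\mathrm{ab}}(X,A)$ that kills the null systems. These are the systems whose value at each $BK$ is built from sheaves supported on the $A_J$ with $J\subsetneq K$ (5.6.10, 5.6.11). Before localizing, tensor products are pointwise. Moreover, for a faithful map of orbispaces and a faithful point $x$, the value $(f_\#L)^x$ is the colimit of the values of $L$ over the space of lifts of $x$ (3.4.11).

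By (T5), $[M]$ is dualizable for finite $M$, with dual $D(M)$. Therefore
$$f_*f^*L\simeq D(M)\otimes L,\qquad D(M\times M')\simeq D(M)\otimes D(M').\tag{2.1}$$

For abelian $H$ and a finite $H$-complex $M$, put $\mathcal D(M)=D(M)^H\in\mathrm{QCoh}(A_H)$. This sheaf is a finite extension of shifts of the sheaves $\mathcal O_{A_J}$, one for each cell $H/J\times D^m$. So it commutes with base change in $S$. For the same reason it satisfies **localization**: for a subcomplex $M'$, the map $\mathcal D(M)\to\mathcal D(M')$ is an equivalence away from the $A_J$ with $J$ a stabilizer in $M\setminus M'$.

### 2.2. Admissible groups and geometric fixed points

A geometric point of $A_H$ is a homomorphism $x\colon\widehat H\to A(k)$. Its **support** is the subgroup $K\subseteq H$ with $\widehat K=\widehat H/\ker x$. Thus $x\in A_J$ if and only if $K\subseteq J$.

For a non-trivial character $\chi$ of $K$, the complement of $A_{\ker\chi}$ in $A_K$ is the preimage of $A\setminus e$, so it is affine over $A_K$. Let $A_K^\circ$ be the intersection of these complements, and let $\mathcal O_K^\circ\in\mathrm{QCoh}(A_K)$ be its structure sheaf. This is an idempotent algebra. The points of $A_K^\circ$ are those with support $K$.

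**Lemma 2.2.1.** *If $B$ is a non-zero $E_\infty$-ring over $S$, then $B\otimes\mathbb Q\neq0$.*

*Proof.* Suppose that $B\otimes\mathbb Q=0$. After localizing, $\pi_0B$ is local of residue characteristic $p>0$. The formal group of $B$ is $\widehat A$. Since $p$ is flat on $A$, it has finite height $n$ over the residue field. So $v_n$ is a unit in $\pi_*B$, and $v_n^{-1}BP\otimes B\neq0$.

The spectrum $v_n^{-1}BP$ has the Bousfield class of $K(0)\vee\dots\vee K(n)$ [Rav84]. But a rationally trivial $E_\infty$-ring is $K(m)$-acyclic for all $m<\infty$ [MNN15]. This is a contradiction. ∎

**Corollary 2.2.2.** *If $K$ is not admissible, then $\mathcal O_K^\circ=0$. If $K$ is admissible, then $\mathcal O_K^\circ\otimes\mathbb Q\neq0$ and every open subgroup of $K$ is admissible. If $A$ has rank $d$, then $K$ is admissible if and only if $\pi_0K$ can be generated by $d$ elements.*

*Proof.* Admissibility means that $A_K^\circ$ is non-empty. By Lemma 2.2.1 it then has a point of characteristic zero. The dual of an open subgroup of $K$ is isomorphic to a subgroup of $\widehat K$. Finally, let $k$ be uncountable and algebraically closed of characteristic zero. A fibre of value $d$ has $A(k)\cong(\mathbb Q/\mathbb Z)^d\oplus V$, with $V$ an infinite-dimensional rational vector space. ∎

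For $x\colon BK\to X$ with $K$ abelian, put $\Phi^xL=\Phi^KL=L^x\otimes\mathcal O_K^\circ$. This functor kills null systems. So by (T6) it is a symmetric monoidal colimit-preserving functor from $\mathcal T(X)$ to $\mathcal O_K^\circ$-modules. For a faithful map $f\colon X'\to X$ of orbispaces and faithful $x$, (T6) also gives
$$\Phi^x(f_\#\mathbf 1)\simeq\mathcal O_K^\circ\otimes\Sigma^\infty_+\operatorname{fib}_x\big(X'(BK)\to X(BK)\big),\tag{2.2}$$
naturally in $x$. In particular $\Phi^K[M]\simeq\mathcal O_K^\circ\otimes\Sigma^\infty_+M^K$.

**Lemma 2.2.3.** *Let $0\neq L\in\mathcal T(BG)$, and let $K\subseteq G$ be a minimal abelian subgroup with $L^K\neq0$. Then $L^K\simeq\Phi^KL$. In particular $K$ is admissible.*

*Proof.* Such a $K$ exists by (T1) and the descending chain condition on subgroups. By (T2) and minimality, the completion of $L^K$ along each $A_{\ker\chi}$ with $\chi\ne1$ vanishes. So $L^K$ is local with respect to each of them. ∎

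## 3. Enhanced global sections

By (T3), $\Gamma_A(X,-)$ is an equivalence exactly when every tempered local system on $X$ is Cartesian. We first recognize Cartesian objects by their monodromy and then deduce Theorem A.

### 3.1. Unipotent monodromy

**Definition 3.1.1.** An automorphism $g$ of a quasi-coherent sheaf $F$ is **unipotent** if the telescope $F[(g-1)^{-1}]$ vanishes.

Unipotence is preserved by colimits of pairs $(F,g)$ and by colimit-preserving functors. If $g$ is unipotent and the cofibre of $g-1$ vanishes, then $F=0$.

**Construction 3.1.2.** Let $L\in\mathcal T(X)$ and let $K$ be abelian. The assignment $x\mapsto L^x$ is a local system on the space $X(BK)$ with values in $\mathrm{QCoh}(A_K)$. If $X=BG$ and $x$ is the inclusion of a subgroup, then the component of $x$ is the classifying space of $Z_G(K)$ [KP26, §2.1]. In particular, if $K\subseteq H$ are abelian and $L\in\mathcal T(BH)$, then $H$ acts on $L^K$ and on $\Phi^KL$.

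**Lemma 3.1.3.** *Let $K\subseteq H$ be abelian, let $L\in\mathcal T(BH)$, and let $h\in H$.*

1. *The element $h$ is unipotent on $L^K$ if and only if $hK$ is unipotent on $i_*L^K$ for the action in (T2).*
2. *If $h\in KH^0$, or if $L$ is Cartesian, then $h$ is unipotent on $L^K$.*

*Proof.* (1) The action in (T2) is the monodromy of $x\mapsto A(x)_*L^x$. So it differs from the pushforward of the action on $L^K$ by an automorphism of the functor $i_*$, induced by a $2$-automorphism of $i$.

Vanishing of a telescope can be checked after base change to an affine $S$. There it says that $h-1$ is locally nilpotent on homotopy sheaves. The classical stacks underlying $A_K$ and $A_H$ are algebraic spaces, so $2$-automorphisms of $i$ act trivially on homotopy sheaves. This proves (1).

(2) If $h\in KH^0$, then $hK$ is in the identity component of $H/K$, and (1) applies. If $L=\mathbf 1\otimes F$, then $i_*L^K\simeq F\otimes i_*\mathcal O_{A_K}$ equivariantly. The group $H$ acts trivially on $\mathbf 1^K=\mathcal O_{A_K}$. Apply (1) first to $\mathbf 1$ and then to $L$. ∎

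**Proposition 3.1.4.** *Let $H$ be abelian. An object $L\in\mathcal T(BH)$ is Cartesian if and only if every $h\in H$ is unipotent on $\Phi^KL$ for every admissible $K\subseteq H$.*

*Proof.* Necessity follows from Lemma 3.1.3. For sufficiency let $C$ be the cofibre of $\mathbf 1\otimes L^H\to L$. Then $C^H=0$, and $C$ also satisfies the unipotence condition.

Suppose that $C\neq0$, and choose $K$ minimal with $C^K\neq0$. Put $Q=H/K$ and $F=i_*C^K\ne0$. By Lemmas 2.2.3 and 3.1.3, every element of $Q$ is unipotent on $F$.

By (T2) we have $F^{hQ}=0$. So $F_{hQ}$ is a shift of $F^{tQ}$. The first of these sheaves is supported on $A_K$ and the second is local, so $F_{hQ}=0$.

Embed $Q$ in a torus $T$. Then $(\mathrm{Ind}_Q^TF)_{hT}=F_{hQ}=0$, so $\mathrm{Ind}_Q^TF=0$ by (T2). The sheaf underlying $\mathrm{Ind}_Q^TF$ is the colimit of $F$ over the fibre $T/Q\simeq B\mathbb Z^m$ of $BQ\to BT$. Hence $F_{h\mathbb Z^m}=0$.

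The generators $g_1,\dots,g_m$ of $\mathbb Z^m$ act through elements of $Q$. So $g_{j+1}$ is unipotent on $F$, and therefore on $F_{h\mathbb Z^j}$. The cofibre of $g_{j+1}-1$ on $F_{h\mathbb Z^j}$ is $F_{h\mathbb Z^{j+1}}$. Descending induction on $j$ gives $F=0$, a contradiction. ∎

### 3.2. Global sections on orbispaces

**Theorem 3.2.1.** *For an orbispace $X$ the following are equivalent.*

1. *The functor $\Gamma_A(X,-)$ is an equivalence.*
2. *For every faithful $y\colon BH\to X$ with $H$ abelian and every admissible $K\subseteq H$, the groups $\pi_0K$ and $\pi_0H$ have the same image in $\pi_1(X(BK),x)$, where $x=y|_{BK}$.*

*Proof.* Assume (2), and let $L\in\mathcal T(X)$. Each $h\in H$ acts on $L^x$ as some element of $K$ does, and so acts unipotently by Lemma 3.1.3. By Proposition 3.1.4, $y^*L$ is Cartesian for every faithful abelian point $y$. By (T1) and (T3), $L$ is Cartesian.

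Suppose that (2) fails because of $h\in H$, and put $L=x_\#\mathbf 1$. Let $P$ be the fibre of $\mathrm{Map}(BK,BK)\to X(BK)$ over $x$. By (2.2), $\Phi^xL\simeq\mathcal O_K^\circ\otimes\Sigma^\infty_+P$, and $h$ acts by its monodromy on $P$.

The stabilizer of $[\mathrm{id}]\in\pi_0P$ is the image of $\pi_1(\mathrm{Map}(BK,BK),\mathrm{id})=\pi_0K$. So $h$ acts non-trivially on $H_0(P;\mathbb Q)$. It acts with finite order, so $h-1$ is not locally nilpotent there. Hence the telescope of $h-1$ on $\Sigma^\infty_+P$ is rationally non-zero. Since $\mathcal O_K^\circ\otimes\mathbb Q\neq0$, the element $h$ is not unipotent on $\Phi^xL$. So $L$ is not Cartesian. ∎

**Corollary 3.2.2.** *The functor $\Gamma_A(BG,-)$ is an equivalence if and only if $Z_G(K)$ is connected for every admissible $K\subseteq G$. If $A$ has rank $d$, this is equivalent to $(\ast_d)$.*

*Proof.* Every element of $Z_G(K)$ lies in an abelian subgroup containing $K$. So condition (2) says that $\pi_0K\to\pi_0Z_G(K)$ is surjective for all admissible $K$. We show by induction on $|\pi_0K|$ that this forces $Z_G(K)$ to be connected.

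This is clear if $K$ is connected. Otherwise choose a proper open subgroup $K'$ such that $K/K'$ is generated by the class of one element $k$. Then $K'$ is admissible, so $Z_G(K')$ is connected. A maximal torus of $Z_G(K')$ through $k$ contains the centre, and so contains $K$. Hence $K\subseteq Z_G(K)^0$, and surjectivity gives $\pi_0Z_G(K)=1$.

The last assertion follows from Corollary 2.2.2 and Proposition A.2. ∎

## 4. The stack $\mathfrak M_G$

In this section we construct $\mathfrak M_G$ from a flat groupoid, prove descent, and show that the hypothesis on $N_d(G)$ is necessary.

A **smooth stack** over $S$ will mean the fpqc quotient of a groupoid $\mathcal R_\bullet$ of relative non-connective Deligne–Mumford stacks with two properties. First, $\mathcal R_0$ is fibre-smooth over $S$. Second, $\mathcal R_1\to\mathcal R_0$ is flat, and locally of finite presentation on underlying classical stacks. Over an affine base the underlying classical quotient is then a smooth Artin stack, by Artin's theorem on flat groupoids.

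### 4.1. The atlas

**Definition 4.1.1.** A **hull** of an abelian subgroup $K\subseteq G$ is a subgroup $H=KT'$, where $T'$ is a maximal torus of $Z_G(K)^0$.

A hull is abelian and satisfies $H^0=T'=Z_G(H)^0$. The group $K$ surjects onto $\pi_0H$. If $K$ is toral, its hulls are maximal tori of $G$.

**Assumption 4.1.2.** For every hull $H$ of an admissible subgroup, $|\pi_0H|$ is invertible on $S$.

If $A$ has rank $d$ and $N_d(G)$ is invertible, this holds by Proposition A.3. We keep the assumption until the end of §4.2.

**Construction 4.1.3.** Choose a set $\mathcal H$ of representatives for the conjugacy classes of hulls of admissible subgroups. For $H\in\mathcal H$, the group $A_{\pi_0H}$ is étale and separated over $S$, so $A_{\pi_0H}^\circ$ is open and closed in it. Let $U_H\subseteq A_H$ be its preimage. Let $\epsilon_H$ be the corresponding idempotent endomorphism of the unit of $\mathcal T(BH)$.

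A point of $A_H$ lies in $U_H$ if and only if its support surjects onto $\pi_0H$. Since $H\cong H^0\times\pi_0H$, the stack $U_H$ is fibre-smooth over $S$. Put $U=\coprod_{H\in\mathcal H}U_H$.

**Lemma 4.1.4.** *The functor $\mathbf 1\otimes-\colon\mathrm{QCoh}(U_H)\to\epsilon_H\mathcal T(BH)$ is an equivalence.*

*Proof.* Let $L\in\epsilon_H\mathcal T(BH)$ and $K\subseteq H$. If $KH^0\neq H$, then $A_K$ does not meet $U_H$, so $L^K=0$. If $KH^0=H$, then $H$ acts unipotently on $L^K$ by Lemma 3.1.3. So $L$ is Cartesian by Proposition 3.1.4. ∎

**Lemma 4.1.5.** *Let $Z$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. Then $\mathcal D(Z/T)\in\mathrm{QCoh}(A_T)$ is locally free of rank $|W|$. Restriction to the fixed points, $\mathcal D(Z/T)\to\prod_W\mathcal O_{A_T}$, is injective on homotopy sheaves over any affine base.*

*Proof.* We may take $S$ affine. A generic $T$-invariant height function on a regular adjoint orbit is a Morse function whose critical points are the fixed points. Equivariant Morse theory [Was69] gives a filtration $\varnothing=M_0\subset\dots\subset M_{|W|}=Z/T$ with $M_j/M_{j-1}\simeq S^{V_j}$. Here $V_j$ is a sum of root spaces, and its origin is the $j$-th fixed point $w_j$. We obtain fibre sequences
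$$\mathbf 1^{-V_j}\to\mathcal D(M_j)\to\mathcal D(M_{j-1}).$$

By (T5), $\mathbf 1^{-V_j}$ is a line bundle. The composite $\mathbf 1^{-V_j}\to\mathcal D(M_j)\to\mathcal D(w_j)=\mathcal O$ is a product of pullbacks of $\mathcal O_A(-e)\to\mathcal O_A$ along roots. Each root $A_T\to A$ is flat, so this composite is injective on homotopy sheaves. The long exact sequences therefore break into short exact ones, and both assertions follow by induction on $j$. ∎

Let $H,H'\in\mathcal H$. We have $BH'\times_{BG}BH=(G/H)/\!/H'$, so $\epsilon_H$ acts on $\mathcal D(G/H)\in\mathrm{QCoh}(A_{H'})$. Put
$$\mathcal E(H',H)=\epsilon_H\,\mathcal D(G/H)|_{U_{H'}}.$$

**Proposition 4.1.6.** *The sheaf $\mathcal E(H',H)$ is locally free of finite rank.*

*Proof.* Take $S$ affine, and let $x\in U_{H'}$ have support $K$. By localization we may replace $G/H$ near $x$ by $(G/H)^K$.

Put $Z=Z_G(K)^0$. Comparing tangent spaces shows that the components of $(G/H)^K$ are the $Z$-orbits. They are $H'$-stable, since $H'=KH'^0$ and $H'^0\subseteq Z$. The centralizer of $H'^0$ in $Z$ is connected and centralizes $H'$, so it equals $H'^0$. Thus $H'^0$ is a maximal torus of $Z$.

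Fix a component $O\ni gH$. Conjugation by $g^{-1}$ gives a homomorphism $K\to\pi_0H$, which depends only on $O$.

Suppose that it is not surjective. Then for each cell $H'/J\times D^m$ of $O$, the idempotent $\epsilon_H$ vanishes at $x\in A_J$. So $\epsilon_H\mathcal D(O)$ vanishes near $x$.

Suppose that it is surjective. The argument just given shows that $gH^0g^{-1}$ is a maximal torus of $Z$. The stabilizer $Z\cap gHg^{-1}$ is abelian and contains this torus, so equals it. Hence $O$ is the flag variety of $Z$. The group $H'$ acts on it through a maximal torus of the adjoint group of $Z$. So $\mathcal D(O)$ is a pullback of the sheaf in Lemma 4.1.5, and its summand $\epsilon_H\mathcal D(O)$ is locally free. ∎

### 4.2. The groupoid and descent

**Construction 4.2.1.** Let $X_\bullet$ be the Čech nerve of $X_0=\coprod_{H\in\mathcal H}BH\to BG$. The simplicial map $X_\bullet\to X_0^{\bullet+1}$ defines a cosimplicial symmetric monoidal category
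$$\mathcal C^n=\mathcal T(X_n)\otimes_{\mathrm{QCoh}(A(X_0)^{n+1})}\mathrm{QCoh}(U^{n+1}),$$
where products of stacks are taken over $S$. Concretely, $\mathcal C^n$ is the direct factor of $\mathcal T(X_n)$ cut out by the product of the $n+1$ pullbacks of $(\epsilon_H)_H$.

Let $\mathcal B_n$ be the image of the unit under the right adjoint of $\mathrm{QCoh}(U^{n+1})\to\mathcal C^n$. Put
$$\mathcal R_n=\operatorname{Spec}_{U^{n+1}}\mathcal B_n.$$
A symmetric monoidal left adjoint factors, functorially, through modules over the image of the unit under its right adjoint [Lur17, 4.8.5.21]. So $\mathcal R_\bullet$ is a simplicial stack with $\mathcal R_0=U$, and there is a cosimplicial symmetric monoidal functor
$$\theta^\bullet\colon\mathrm{QCoh}(\mathcal R_\bullet)\to\mathcal C^\bullet.$$
Define $\mathfrak M_G=|\mathcal R_\bullet|$.

**Proposition 4.2.2.** *The simplicial stack $\mathcal R_\bullet$ is a groupoid, and $\mathfrak M_G$ is a smooth stack. Each $\theta^n$ is fully faithful, and $\theta^0$ is an equivalence.*

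*Proof.* We work on the summand of $\mathcal R_n$ indexed by $(H_0,\dots,H_n)$, and fix a vertex $v$.

First we show that $\mathcal R_n\to U_{H_v}$ is non-connective affine. For this we may take $S$ affine. The sheaf $\mathcal B_n$ is the restriction to $\prod_jU_{H_j}$ of $\mathcal D(G^{n+1}/G)$, formed for the group $\prod_jH_j$. Every stabilizer $J$ of this action injects into $H_v$, so $A_J\to A_{H_v}$ is a closed embedding.

By the cell filtration, $\pi_0\mathcal B_n$ is killed by a finite product of the ideals of these $A_J$. The closed subspace defined by this product is separated, of finite type, universally closed and quasi-finite over $U_{H_v}$. So it is finite over $U_{H_v}$. The classical space underlying $\mathcal R_n$ is affine over this subspace. This proves the claim, because affineness is detected on underlying spaces.

Consequently $\mathcal R_n$ is the spectrum over $U_{H_v}$ of the pushforward of the unit of $\mathcal C^n$ along the projection
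$$\Big(\prod_{j\neq v}G/H_j\Big)/\!/H_v\to BH_v.$$
By (2.1) and Lemma 4.1.4, this pushforward is $\bigotimes_{j\neq v}\mathcal E(H_v,H_j)$. So $\mathcal R_n$ is the fibre product over $U$ of the copies of $\mathcal R_1$ given by the edges at $v$. This holds for every $v$, so $\mathcal R_\bullet$ is a groupoid. By Proposition 4.1.6, $\mathcal R_1\to U$ is finite locally free on each summand.

The functor $\theta^0$ is an equivalence by Lemma 4.1.4. On each summand, $\theta^n$ is the canonical functor to $\mathcal C^n$ from modules in $\mathcal C^0$ over the pushforward of the unit. The unit of its adjunction is an equivalence on free modules by (2.1). Both adjoints preserve colimits by (T4). So $\theta^n$ is fully faithful. ∎

**Theorem 4.2.3.** *Under Assumption 4.1.2 there is a symmetric monoidal equivalence $\mathcal T(BG)\simeq\mathrm{QCoh}(\mathfrak M_G)$.*

*Proof.* We have $\mathrm{QCoh}(\mathfrak M_G)=\operatorname{Tot}\mathrm{QCoh}(\mathcal R_\bullet)$. The functor $\operatorname{Tot}\theta^\bullet$ is fully faithful. It is also essentially surjective, since every component of an object of $\operatorname{Tot}\mathcal C^\bullet$ is pulled back from $\mathcal C^0$.

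It remains to show that $\mathcal T(BG)\to\operatorname{Tot}\mathcal C^\bullet$ is an equivalence. By [Lur17, 4.7.5.3], it suffices to check three conditions on the augmented cosimplicial diagram: the augmentation preserves colimits, it is conservative, and the squares formed by the cofaces $d^0$ are left adjointable.

The first is clear. The left adjoint of $d^0$ is the restriction of a $\#$-pushforward to a direct factor, so adjointability follows from (T4).

For conservativity let $L\neq0$. By Lemma 2.2.3, $\Phi^KL\neq0$ for some admissible $K$. After conjugation, $K$ has a hull $H\in\mathcal H$. Since $K$ surjects onto $\pi_0H$, the idempotent $\epsilon_H$ equals $1$ on $A_K^\circ$. So $\epsilon_HL|_{BH}\neq0$. ∎

**Example 4.2.4.** Let $A$ have rank $d$, and let $G$ be connected with $N_d(G)=1$. Then $\mathcal H=\{T\}$, and $\mathfrak M_G$ is the quotient of $A_T$ by the groupoid $\operatorname{Spec}\mathcal D(G/T)$, which is finite flat of degree $|W|$. For two such groups, (2.1) gives $\mathfrak M_{G\times G'}\simeq\mathfrak M_G\times_S\mathfrak M_{G'}$.

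### 4.3. Necessity of the invertibility hypothesis

Call $S$ **regular and even** if it has an étale cover by spectra of even rings with regular noetherian $\pi_0$. Examples are $\operatorname{Spec}KU$ and $\mathcal M^{\mathrm{or}}_{\mathrm{Ell}}$. The obstruction below is that Euler characteristics are locally constant on a smooth stack.

**Theorem 4.3.1.** *Let $S$ be regular and even. Let $A$ have rank $d$, with each $A[n]$ finite of degree $n^d$. If $\mathcal T(BG)\simeq\mathrm{QCoh}(\mathfrak X)$ as symmetric monoidal categories for a smooth stack $\mathfrak X$ over $S$, then $N_d(G)$ is invertible on $S$.*

*Proof.* Let $T$ be a maximal torus, and let $c\in\pi_0\mathrm{End}(\mathbf 1)$ be the dimension of the dualizable object $[G/T]$.

The atlas of $\mathfrak X$ is covered by spectra of even periodic rings $B$ with $\pi_0B$ a domain. Over the fraction field a dualizable module is a finite sum of shifts of the unit. So the image of $c$ in $\pi_0B$ is an integer. By Lemma 2.2.1, distinct integers remain distinct in every non-zero $E_\infty$-ring over $S$. Hence $\mathfrak X$ is the disjoint union of the loci on which this integer is constant.

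Let $\epsilon$ be the idempotent of the locus where the integer is zero. Then
$$\epsilon\mathbf 1[c^{-1}]=0,\qquad c\text{ is invertible on }(1-\epsilon)\mathbf 1\otimes\mathbb Q.\tag{4.1}$$

Suppose that a prime $p$ divides $N_d(G)$ and is not invertible on $S$. By Proposition A.3 there is a non-toral finite abelian $p$-subgroup $K$ generated by $d$ elements. Choose $K$ minimal, so that its proper subgroups are toral.

For $J\subseteq K$, formula (2.2) shows that $\Phi^J$ sends $c$ to $\chi((G/T)^J)$. This is $0$ for $J=K$, because the fixed set is empty. If $J$ is proper, a maximal torus containing $J$ acts on $(G/T)^J$ with $|N_G(T)/T|$ fixed points, so the Euler characteristic is non-zero.

Apply $\Phi^J$ to (4.1). The restriction of $\epsilon$ to $A_K$ is $1$ at the characteristic zero points of $A_K^\circ$, and $0$ at those of $A_J^\circ$ for $J\subsetneq K$. These points are dense in each stratum by Lemma 2.2.1. So $A_K^\circ$ is open and closed in $A_K$, and is therefore finite locally free over $S$.

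We compute its degree in two ways. In characteristic zero the degree is the number of injections $\widehat K\to(\mathbb Q_p/\mathbb Z_p)^d$. At a point of characteristic $p$, let $h\geq1$ be the height of the formal group. Each component of the fibre of $A_K$ has length $|K|^h$. So the degree there is $|K|^h$ times the number of injections $\widehat K\to(\mathbb Q_p/\mathbb Z_p)^{d-h}$.

This second number counts the maps $\widehat K\to(\mathbb Q_p/\mathbb Z_p)^d$ whose projection to the last $d-h$ coordinates is injective. It is strictly smaller than the first, because some injection sends a non-zero element into the first coordinate. But the point of characteristic $p$ has a generization of characteristic zero, so the two degrees agree. This is a contradiction. ∎

## 5. Elliptic coefficients

In this section $A=E$ is an oriented elliptic curve. We identify $\mathfrak M_G$ for simply connected $G$ and compute its cohomology. We then treat an arbitrary group by embedding it in $SU(n)$. The superscript $\heartsuit$ denotes the underlying classical object.

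### 5.1. Weighted projective stacks

Let $G$ be simply connected and simple of rank $r$, with maximal torus $T$ and coroot lattice $\Lambda$. We use the following form of Looijenga's theorem.

**Theorem 5.1.1** ([Loo76]; [Dav19, §3, Theorem 4.3.2, Lemma 4.3.3]). *Let $E_0$ be an elliptic curve over a connected regular stack $S_0$, and let $q\colon Y=E_0\otimes\Lambda\to S_0$. There is a relatively ample $W$-linearized line bundle $\Theta$ on $Y$ with two properties. Each reflection acts trivially on $\Theta$ over its fixed locus. The relative spectrum of $\bigoplus_{k\geq0}(q_*\Theta^k)^W$ is an affine space bundle with $\mathbb G_m$-weights $g_0,\dots,g_r$.*

Apply this over the moduli stack of elliptic curves. Let $\widetilde Y$ be the complement of the zero section in $\Theta^{-1}$. Then $\widetilde Y/W$ is the complement of the origin in the affine space bundle. So
$$\mathcal P_G=[(\widetilde Y/W)/\mathbb G_m]$$
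is a bundle of weighted projective stacks. Over other bases we define $\mathcal P_G$ by pullback. The finite map $\widetilde Y\to\widetilde Y/W$ is flat, since both sides are regular. Hence $Y\to\mathcal P_G$ is finite and faithfully flat.

**Theorem 5.1.2.** *There is an isomorphism $\mathfrak M_G^\heartsuit\cong\mathcal P_G$ compatible with the maps from $Y=E_T^\heartsuit$.*

*Proof.* The groupoid $\mathcal R_\bullet$ is flat over $S$ and commutes with base change. So it suffices to treat connected affine étale charts $S$ of $\mathcal M^{\mathrm{or}}_{\mathrm{Ell}}$, provided the isomorphism is canonical. Then $Y$ is regular, integral and flat over $\mathbb Z$.

We compare $\mathcal R=\mathcal R_1^\heartsuit$ with $\mathcal R'=Y\times_{\mathcal P_G}Y$. Both are finite locally free over $Y$ by the first projection. Both receive a map from $W\times Y$ lifting $(w,y)\mapsto(y,w^{-1}y)$. For $\mathcal R$ this map comes from the fixed points $wT\in G/T$, and for $\mathcal R'$ from the linearization.

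For a root $\alpha$ put $Y_\alpha=\ker(\alpha\colon Y\to E^\heartsuit)$. By the Bruhat decomposition, the stabilizers of $T$ on $G/T$ are intersections of kernels of roots. The open set $Y^{\mathrm{free}}$ on which $W$ acts freely avoids every $Y_\alpha$. Over it, both maps from $W\times Y$ are isomorphisms; for $\mathcal R$ this is localization.

So $\mathcal O_{\mathcal R}$ and $\mathcal O_{\mathcal R'}$ are locally free subsheaves of $\prod_W\mathcal O_Y$. Since $Y$ is normal, they are equal if their stalks agree at every point $\eta$ of codimension one. Such a point lies on at most one $Y_\alpha$ with $\alpha>0$. If it does, it has characteristic zero and $Y_\alpha$ is reduced there. We claim that both stalks equal
$$\big\{(f_w)\ :\ f_w\equiv f_{s_\alpha w}\bmod\mathfrak m_\eta\ \text{ for all $w$, if }\eta\in Y_\alpha\big\}.\tag{5.1}$$

*The stalk of $\mathcal O_{\mathcal R}$.* If $\eta$ lies on no $Y_\alpha$, the claim follows from localization. If $\eta\in Y_\alpha$, localization replaces $G/T$ by $(G/T)^{\ker\alpha}$. This is a disjoint union of spheres $S^\alpha$ with poles $w$ and $s_\alpha w$. Since $\pi_0\mathcal D(S^\alpha)=\mathcal O_Y\times_{\mathcal O_{Y_\alpha}}\mathcal O_Y$, we obtain (5.1).

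*The stalk of $\mathcal O_{\mathcal R'}$.* Let $\tilde\eta\in\widetilde Y$ be the generic point over $\eta$, and let $I\subseteq W$ be its inertia group. The fixed locus of $w$ in $Y$ has codimension equal to the rank of $1-w$. So every non-trivial element of $I$ is a reflection. We have $1-s_\alpha=\alpha^\vee\circ\alpha$, and $\alpha^\vee$ is primitive in $\Lambda$, so the fixed locus of $s_\alpha$ is $Y_\alpha$. Over it $s_\alpha$ acts trivially on $\Theta$. Thus $I=\{1,s_\alpha\}$ if $\eta\in Y_\alpha$, and $I=1$ if $\eta$ lies on no $Y_\alpha$.

Let $O$ be the strict henselization of $\widetilde Y$ at $\tilde\eta$. It is faithfully flat over $\mathcal O_{Y,\eta}$, with maximal ideal $\mathfrak m_\eta O$. The pullback of $\mathcal R'$ to $O$ is $\operatorname{Spec}O\times_{\widetilde Y/W}\widetilde Y$. This is a disjoint union of copies of $\operatorname{Spec}(O\otimes_{O^I}O)$ indexed by the cosets $Iw$.

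If $I=1$, this gives (5.1). Otherwise choose a uniformizer $t$ with $s_\alpha t=-t$, so that $O=O^I\oplus O^It$. The image of $O\otimes_{O^I}O$ in $O\times O$ is spanned by $(1,1)$ and $(t,-t)$. This again gives (5.1).

We obtain a unique isomorphism $\mathcal R\cong\mathcal R'$ compatible with the maps from $W\times Y$. It respects all the groupoid operations over $Y^{\mathrm{free}}$, where both groupoids are the orbit relation. It therefore respects them everywhere, since the schemes involved are separated and flat over $Y$. Passing to quotients proves the theorem. ∎

### 5.2. Cohomology of classifying stacks and spaces

Let $S=\operatorname{Spec}R$, and let $G$ be simply connected. By Example 4.2.4, $\mathcal P=\mathfrak M_G^\heartsuit$ is a product of bundles of weighted projective stacks.

**Lemma 5.2.1.** *For $F\in\mathrm{QCoh}(\mathfrak M_G)$ there is a strongly convergent spectral sequence*
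$$H^s(\mathcal P,\pi_tF)\Rightarrow\pi_{t-s}\Gamma(\mathfrak M_G,F).$$
*The unit of $\mathcal T(BG)$ is compact.*

*Proof.* Let $V$ be the disjoint union of a finite affine cover of $E_T$. The Čech nerve of $V\to\mathfrak M_G$ consists of affines with flat face maps. Its Bousfield–Kan spectral sequence has the stated second page.

The stack $\mathcal P$ has affine diagonal and a finite open cover by quotients of affine schemes by tori. So its quasi-coherent cohomology vanishes above a fixed degree and commutes with direct sums. Hence the spectral sequence converges strongly, and $\Gamma(\mathfrak M_G,-)$ commutes with direct sums. ∎

**Corollary 5.2.2.** *The unit map $R\to\mathrm{End}_{\mathcal T(BG)}(\mathbf 1)$ is an equivalence. Hence $\mathrm{TMF}^G\simeq\mathrm{TMF}$.*

*Proof.* The cohomology of $\mathcal O_{\mathcal P}\otimes\pi_tR$ is $\pi_tR$, concentrated in degree zero. For $\mathrm{TMF}$, take the limit over the étale charts of $\mathcal M^{\mathrm{or}}_{\mathrm{Ell}}$. ∎

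**Corollary 5.2.3.** *Suppose that $R$ is even and $\pi_0R$ is noetherian and local. Then the cohomology of the classifying space satisfies $R^*(BG)\cong R^*(BT)^W$. Moreover, $K(2)^*(BG)$ is concentrated in even degrees at every prime.*

*Proof.* Let $F$ be the pushforward of the unit along $EG/\!/G\to BG$. Its global sections are $R^{BG}$. By base change, its pullback to $E_T$ is $(e_*\mathcal O_S)^{hT}$.

Since $\pi_0R$ is local, the image of the zero section of $Y$ lies in a standard coordinate chart $j\colon\mathcal P'\to\mathcal P$. The map $j$ is affine, $\mathcal P'$ has no higher quasi-coherent cohomology, and its preimage $V\subseteq Y$ is affine. The sheaf $(e_*\mathcal O_S)^{hT}$ is pushed forward from $V$. So $\pi_tF\cong j_*j^*\pi_tF$, and this sheaf has no higher cohomology.

By Lemma 5.2.1, $\pi_tR^{BG}$ is the equalizer of
$$M\rightrightarrows M\otimes_{\mathcal O(V)}\mathcal O(\mathcal R|_V),\qquad M=\pi_tR^{BT}.$$
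The module $M$ is zero for odd $t$. For even $t$ it is the completion of $\mathcal O(V)$ along the zero section, so it is flat. By Lemma 4.1.5, the target then embeds in $\prod_WM$. Hence the equalizer is $M^W$.

Now let $R$ be Morava $E$-theory of height two over $\overline{\mathbb F}_p$. It carries an oriented elliptic curve, namely the universal deformation of a supersingular curve [Lur18, §7]. The element $p$ is injective on $M^W$, and $u_1$ is injective on $M^W/p\subseteq M/p$. So $(R/(p,u_1))^*(BG)$ is even. Finally, $K(2)$ is a retract of $R/(p,u_1)$. ∎

### 5.3. Genuine modules and ambidexterity

Let $S=\operatorname{Spec}R$, and let $G$ be any compact Lie group. Fix an embedding $G\subseteq G'=SU(n)$, with induced map $i\colon BG\to BG'$. Let $\rho_G$ be the right adjoint of $\lambda_G$, and put $R_G=\rho_G\mathbf 1$.

**Theorem 5.3.1.** *The objects $[G/H]$ with $H$ abelian are compact generators of $\mathcal T(BG)$, and the compact objects are the dualizable ones. The functor $\lambda_G$ induces an equivalence $\mathrm{Mod}_{R_G}(\mathrm{Sp}^G)\simeq\mathcal T(BG)$.*

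*Proof.* The functor $i_*$ preserves colimits by (T4), so $i^*$ preserves compact objects. By Lemma 5.2.1 the unit of $\mathcal T(BG)$ is compact, and hence so is every dualizable object.

The sheaves $\mathcal O$ and $\mathcal O(e)$ generate $\mathrm{QCoh}(E)$. Indeed, a sheaf right orthogonal to both has zero fibre along $e$. It is therefore pushed forward from the affine $E\setminus e$, and it has no sections, so it vanishes. It follows that the external products of these sheaves generate $\mathrm{QCoh}(E^m)$.

Let $L$ be right orthogonal to all shifts of the $[G/J]$ with $J$ abelian. Let $H\subseteq G$ be abelian. Every representation sphere of $H$ is a finite $H$-complex, so the mapping spectrum from $\mathbf 1^V$ to $L|_{BH}$ vanishes for every representation $V$. Embed $H$ in $U(1)^m$, and let $V$ run through the sums of coordinate characters. By (T5), the pushforward of $L^H$ to $E^m$ is right orthogonal to the generators above. So $L^H=0$ for all $H$, and $L=0$. This proves the first sentence of the theorem.

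It follows that $\rho_G$ is conservative and preserves colimits. It satisfies the projection formula because $\mathrm{Sp}^G$ is generated by dualizable objects. These three properties give the equivalence [MNN17, Proposition 5.29]. ∎

We recall Grothendieck–Neeman duality [BDS16]. Let $f^*$ be a symmetric monoidal left adjoint between rigidly compactly generated categories, and suppose that $f_*$ preserves compact objects. Then $f_*$ has the right adjoint $\omega_f\otimes f^*(-)$ for an object $\omega_f$, and $f^*$ has the left adjoint $f_*(\omega_f\otimes-)$. We have $\omega_{gf}\simeq\omega_f\otimes f^*\omega_g$. These adjoints are linear and preserve colimits, so $\omega_f$ is compatible with extension of scalars.

**Theorem 5.3.2.** *For $p\colon BG\to *$, the functor $p_*$ preserves compact objects, and $\omega_p\simeq\mathbf 1^{-\mathfrak g}$. Hence $p^*$ has the left adjoint $p_*(\mathbf 1^{-\mathfrak g}\otimes-)$.*

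*Proof.* By Theorem 5.3.1 and duality, the compact objects form the thick subcategory generated by the $D(G/H)$ with $H$ abelian. The module $p_*D(G/H)=\Gamma(E_H,\mathcal O)$ is a tensor product of modules $\Gamma(E[m],\mathcal O)$ and $\Gamma(E,\mathcal O)$. The former are finitely generated projective, and the latter is $R\oplus\Sigma R$ [GM23]. So $p_*$ preserves compact objects.

Let $G_1\subseteq G_2$ be any inclusion. Since $\lambda$ commutes with induction, $R_{G_2}$ restricts to $R_{G_1}$. Thus
$$\mathcal T(BG_1)\simeq\mathrm{Sp}^{G_1}\otimes_{\mathrm{Sp}^{G_2}}\mathcal T(BG_2).$$
By the Wirthmüller isomorphism, the dualizing object of $BG_1\to BG_2$ is $\mathbf 1^{\mathfrak g_2/\mathfrak g_1}$.

Let $p'\colon BG'\to *$. The category $\mathrm{QCoh}(\mathfrak M_{G'})$ is compactly generated, so tensoring with it over $\mathrm{Mod}_R$ preserves limits. Together with Example 4.2.4, this gives
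$$\mathcal T(BG'\times BG')\simeq\mathcal T(BG')\otimes_{\mathrm{Mod}_R}\mathcal T(BG').$$
Hence $\omega_{\mathrm{pr}_2}\simeq\mathrm{pr}_1^*\omega_{p'}$. For the diagonal $\Delta$, the identity $\mathrm{pr}_2\circ\Delta=\mathrm{id}$ yields
$$\mathbf 1\simeq\omega_\Delta\otimes\Delta^*\omega_{\mathrm{pr}_2}\simeq\mathbf 1^{\mathfrak g'}\otimes\omega_{p'}.$$
Finally, $\omega_p\simeq\omega_i\otimes i^*\omega_{p'}\simeq\mathbf 1^{\mathfrak g'/\mathfrak g}\otimes\mathbf 1^{-\mathfrak g'}\simeq\mathbf 1^{-\mathfrak g}$. ∎

**Remark 5.3.3.** The case $G=U(1)$ is observed in [KP26, Remark 6.2.18], with the opposite shift. Our formula $p_\#\simeq\Sigma^{-1}p_*$ agrees with the fact that $p_\#\mathbf 1$ is dual to $p_*\mathbf 1\simeq R\oplus\Sigma R$.

## Appendix A. Abelian subgroups of compact Lie groups

This appendix converts the conditions on admissible subgroups into those in the table. Fix $d\in\{0,1,2\}$. Call an abelian subgroup $K$ **$d$-generated** if $\pi_0K$ can be generated by $d$ elements.

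**Theorem A.1** (Borel [Bor61], Steinberg [Ste75]). *Let $G$ be compact and connected, and let $p$ be a prime.*

1. *If $\pi_1G$ is torsion-free, any two commuting elements lie in a torus. If $\pi_1G$ has no $p$-torsion, this holds for elements of $p$-power order. If $\pi_1G$ has $p$-torsion, then $G$ contains a non-toral $(\mathbb Z/p)^2$.*
2. *If $[G,G]$ is a product of groups $SU(n)$ and $Sp(n)$, every abelian subgroup is toral. Otherwise $G$ contains a non-toral elementary abelian subgroup of rank at most three.*

**Proposition A.2.** *For a compact Lie group $G$ the following are equivalent.*

1. *Every $d$-generated abelian subgroup has connected centralizer.*
2. *Any $d+1$ commuting elements lie in a torus.*
3. *The group $G$ satisfies $(\ast_d)$.*

*Proof.* Each condition implies that $G$ is connected. For $d=0$ each is equivalent to connectedness, since centralizers of tori in connected groups are connected. Let $d\geq1$. Theorem A.1 gives the equivalence of (2) and (3).

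Assume (1), and let $x_0,\dots,x_d$ commute. Let $K$ be the closed subgroup generated by $x_1,\dots,x_d$. A maximal torus of the connected group $Z_G(K)$ through $x_0$ contains $K$. This gives (2).

Assume (2). A $d$-generated abelian group $K$ is topologically generated by $d$ elements. So each $z\in Z_G(K)$ lies in a torus containing $K$. That torus lies in $Z_G(K)$, which gives (1). ∎

**Proposition A.3.** *Let $G$ be a compact Lie group and let $p$ be a prime.*

1. *If $p\mid N_d(G)$, then $G$ has a non-toral finite abelian $p$-subgroup generated by $d$ elements.*
2. *If $p\nmid N_d(G)$, then $p\nmid|\pi_0H|$ for every hull $H$ of a $d$-generated abelian subgroup.*

*Proof.* (1) Here $d\geq1$. If $p$ divides $|\pi_0G|$, choose $g$ whose class in $\pi_0G$ has order $p$. The closed subgroup generated by $g$ is the product of a torus and a finite cyclic group. The $p$-part of the cyclic group is not contained in $G^0$, so it is not toral. In the remaining case $d=2$ and $\pi_1G$ has $p$-torsion, and Theorem A.1 applies.

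(2) We first prove the following claim. Let $P$ be a finite toral $p$-subgroup of a compact Lie group $G_1$. Let $\sigma\in Z_{G_1}(P)$ have finite order $m$ prime to $p$. Then $P$ is toral in $Z_{G_1}(\sigma)$.

Since $P$ is toral, it is a central subgroup of $Z_{G_1}(P)^0$. The element $\sigma$ normalizes some maximal torus $T_1$ of that group [BS53], and $P\subseteq T_1$. The image of the norm map
$$T_1\to T_1,\qquad t\mapsto\prod_{j=0}^{m-1}\sigma^jt\sigma^{-j},$$
is a torus centralized by $\sigma$. On $P$ the norm is the $m$-th power map, which is bijective. So the image contains $P$, and the claim follows.

Now write $H=H^0\times P\times F$, with $P$ a finite $p$-group and $F$ finite of order prime to $p$. The group $P$ is generated by $d$ elements, and $p\nmid N_d(G)$. So $P$ lies in $G^0$ and is toral there; for $d=2$ this uses Theorem A.1.

The torsion of order prime to $p$ is dense in $H^0\times F$. By the descending chain condition, there is a finite subgroup $Q\subseteq H^0\times F$ of order prime to $p$ with $Z_G(Q)=Z_G(H^0\times F)$. Apply the claim successively to generators of $Q$. We find that $P$ lies in a torus that centralizes $H^0\times F$. This torus centralizes $H$, so $P\subseteq Z_G(H)^0=H^0$. Hence $P=1$. ∎
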